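\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}\,}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of an intersection of mixed-norm balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Vasil'eva's order estimate for the Kolmogorov $n$-widths of an arbitrary intersection of mixed-norm balls in $l^{m,k}_{q,\sigma}$, where $2\le q,\,\sigma<\infty$ and $n\le mk/2$. It rests on the minimax theorem and a dimension count, and needs no general position argument. The only result on widths used without proof is the classical upper bound for the Euclidean ball.
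\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of A.A. Vasil'eva \cite[Theorem 1]{vas_mix_sev} on the Kolmogorov widths of an intersection of finite-dimensional balls in a mixed norm. The theorem has been applied to intersections of Besov classes with dominating mixed smoothness \cite{vas_int_besov}.

We begin with the notation. Let $m,\,k\in\N$ and $p,\,\theta\in[1,\infty]$. The space $l^{m,k}_{p,\theta}$ consists of real $m\times k$ matrices, normed by
$$
\|x\|_{l^{m,k}_{p,\theta}}=\Bigl(\sum_{j=1}^k\Bigl(\sum_{i=1}^m|x_{i,j}|^p\Bigr)^{\theta/p}\Bigr)^{1/\theta},
$$
with the usual change for infinite exponents. Its unit ball is $B^{m,k}_{p,\theta}$. For $k=1$ we write $l^m_p$ and $B^m_p$. The Kolmogorov $n$-width of a subset $M$ of a normed space $X$ is
$$
d_n(M,\,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\ \inf_{y\in L}\|x-y\|,
$$
where $L$ runs over linear subspaces of $X$.

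The basic results on $d_n(B^m_p,\,l^m_q)$ include those of Pietsch, Stesin, Kashin and Gluskin \cite{pietsch, stesin, kashin, gluskin}. Intersections of the balls $\nu_\alpha B^m_{p_\alpha}$ were treated by Galeev \cite{galeev} for $n=m/2$ and by Vasil'eva \cite{vas_ball_inters} for $n\le m/2$. In the space $l^{m,k}_{q,\sigma}$ with $2\le q,\,\sigma<\infty$, Vasil'eva considered one ball \cite{vas_besov} and two balls \cite{vas_mix2} under restrictions on the exponents. She then settled the general case \cite{vas_mix_sev}
\begin{align}
\label{m_def} M=\bigcap_{\alpha\in A}\nu_\alpha B^{m,k}_{p_\alpha,\theta_\alpha},
\end{align}
where $A\ne\varnothing$ is any set, $\nu_\alpha>0$ and $p_\alpha,\,\theta_\alpha\in[1,\infty]$. Extensions to norms with more than two indices are given in \cite{vas_anisotr, vas_anis_int}.

To state the theorem, fix $2\le q,\,\sigma<\infty$ and $n\le mk/2$. For $1\le p\le q$ put $\omega_{p,q}=\min\bigl\{\frac{1/p-1/q}{1/2-1/q},\,1\bigr\}$ if $q>2$, and $\omega_{p,2}=1$. Following \cite{vas_mix_sev}, let $\Phi(p,\theta)$ be equal to
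\begin{enumerate}
\item $m^{1/q-1/p}k^{1/\sigma-1/\theta}$, if $p\ge q$, $\theta\ge\sigma$;
\item $m^{1/q-1/p}\min\bigl\{1,\,(n^{-1/2}m^{1/2}k^{1/\sigma})^{\omega_{\theta,\sigma}}\bigr\}$, if $p\ge q$, $\theta\le\sigma$;
\item $k^{1/\sigma-1/\theta}\min\bigl\{1,\,(n^{-1/2}m^{1/q}k^{1/2})^{\omega_{p,q}}\bigr\}$, if $p\le q$, $\theta\ge\sigma$;
\item $\min\bigl\{1,\,(n^{-1/2}m^{1/q}k^{1/\sigma})^{\omega_{p,q}},\,m^{1/q-1/p}(n^{-1/2}m^{1/2}k^{1/\sigma})^{\omega_{\theta,\sigma}}\bigr\}$,\\ if $2\le p\le q$, $\theta\le\sigma$, $\omega_{p,q}\le\omega_{\theta,\sigma}$;
\item $\min\bigl\{1,\,(n^{-1/2}m^{1/q}k^{1/\sigma})^{\omega_{\theta,\sigma}},\,k^{1/\sigma-1/\theta}(n^{-1/2}m^{1/q}k^{1/2})^{\omega_{p,q}}\bigr\}$,\\ if $2\le\theta\le\sigma$, $p\le q$, $\omega_{\theta,\sigma}\le\omega_{p,q}$;
\item $\min\bigl\{1,\,n^{-1/2}m^{1/q}k^{1/\sigma}\bigr\}$, if $p\le2$, $\theta\le2$.
\end{enumerate}
For $n=0$ each of these minima is understood as its first entry.

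We represent a pair $(p,\theta)$ by the point $z=(z_1,z_2)=(1/p,\,1/\theta)\in[0,1]^2$, and write $\|x\|_z=\|x\|_{l^{m,k}_{p,\theta}}$ and $\Phi[z]=\Phi(p,\theta)$. Put
$$
z^\alpha=\Bigl(\frac1{p_\alpha},\frac1{\theta_\alpha}\Bigr),\quad a=\Bigl(\frac1q,\frac1\sigma\Bigr),\quad h=\Bigl(\frac12,\frac12\Bigr),\quad w(s)=(1-s)a+sh.
$$
Let $\Lambda$ be the set of finitely supported families $\lambda=(\lambda_\alpha)_{\alpha\in A}$ with $\lambda_\alpha\ge0$ and $\sum\lambda_\alpha=1$. For $\lambda\in\Lambda$ put
$$
z(\lambda)=\sum_{\alpha}\lambda_\alpha z^\alpha,\qquad \nu^\lambda=\prod_\alpha\nu_\alpha^{\lambda_\alpha}.
$$
We single out eight subsets of $\Lambda$ by the following conditions.
\begin{itemize}
\item ${\cal N}_0$: the support of $\lambda$ has one element.
\item ${\cal N}_1$, ${\cal N}_2$, ${\cal N}_3$, ${\cal N}_4$: the support has two elements $\alpha$, $\beta$; the point $z(\lambda)$ lies on the line $z_1=1/q$, $z_2=1/\sigma$, $z_1=1/2$, $z_2=1/2$, respectively; the points $z^\alpha$, $z^\beta$ are off this line.
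\item ${\cal N}_5$ (empty if $q=2$ or $\sigma=2$): the support has two elements $\alpha$, $\beta$; $z(\lambda)=w(s)$ for some $s\in(0,1)$; the points $z^\alpha$, $z^\beta$ are off the line through $a$ and $h$.
\item ${\cal N}_6$, ${\cal N}_7$: the support has three elements $\alpha$, $\beta$, $\gamma$; the points $z^\alpha$, $z^\beta$, $z^\gamma$ are not collinear; $z(\lambda)=a$, $z(\lambda)=h$, respectively.
\end{itemize}
Finally, with the convention $\inf\varnothing=+\infty$, let
\begin{align}
\label{psi_def} \Psi_j=\inf_{\lambda\in{\cal N}_j}\nu^\lambda\,\Phi[z(\lambda)],\qquad \Psi=\min_{0\le j\le7}\Psi_j.
\end{align}
These are exactly the quantities $\Psi_0,\dots,\Psi_7$ of \cite{vas_mix_sev}. There an element of ${\cal N}_j$ is recorded by its support, which determines it.

\begin{Trm}
\label{main} {\rm (Vasil'eva \cite{vas_mix_sev}).} For all $2\le q,\,\sigma<\infty$ there is a constant $C(q,\sigma)$ such that, for all $m,\,k\in\N$, all integers $0\le n\le mk/2$ and every set $M$ of the form \eqref{m_def},
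$$
\frac18\,\Psi\le d_n(M,\,l^{m,k}_{q,\sigma})\le C(q,\sigma)\,\Psi.
$$
\end{Trm}

The difficult part is the lower estimate, whose constant is left unspecified in \cite{vas_mix_sev}. It is obtained there by inscribing in $M$ a multiple of the orbit of an $r\times l$ block of ones. The sizes $r$, $l$ are computed, and the inclusion is verified, separately for each $\Psi_j$, each location of the exponents and each range of $n$. This is done for points $z^\alpha$ in general position, and two approximation arguments then give the general case. The proof in \cite{vas_anis_int} follows the same plan.

We use the same blocks, but never compute their sizes. The six expressions for $\Phi$ turn out to be a single minimum over the segment $[a,h]$ (Lemma \ref{phi_lem}). After taking logarithms, the choice of the best block and the minimization of $\nu^\lambda\Phi[z(\lambda)]$ become the two sides of a matrix game, so the minimax theorem supplies the block. The sets ${\cal N}_j$ arise from the extreme optimal strategies of the minimizing player (Lemma \ref{extr}). To our knowledge, this argument is new. The sources of the other ingredients are indicated where they are used.

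Section 2 contains the two quoted theorems, the auxiliary lemmas and the upper estimate. The lower estimate is proved in \S 3 for finite $A$, and in \S 4 for all $A$.

\section{Auxiliary assertions and the upper estimate}

Two classical theorems will be used. The first is needed only for the upper estimate, and the second only for the lower one.

\begin{trma}
\label{kg} {\rm (see \cite{gluskin}, and also \cite{kashin}).} If $2\le Q<\infty$ and $1\le n\le N/2$, then $d_n(B_2^N,\,l_Q^N)\le C(Q)\,n^{-1/2}N^{1/Q}$.
\end{trma}

\begin{trma}
\label{minimax} {\rm (von Neumann \cite{neumann}).} Let $K$, $T$ be nonempty compact convex polytopes, and let $f:K\times T\to\R$ be affine in each of its two arguments. Then $\max_T\min_K f=\min_K\max_T f$.
\end{trma}

Below, $\langle\cdot,\cdot\rangle$ is the standard inner product, $u_+=\max\{u,0\}$, and $\dist$ is the distance in the norm $\|\cdot\|_a$ of $l^{m,k}_{q,\sigma}$. The norm $\|\cdot\|_h$ is Euclidean. The norm dual to $\|\cdot\|_z$ is $\|\cdot\|_{z^*}$, where $z^*=(1-z_1,\,1-z_2)$. For $z,\,z'\in[0,1]^2$ and $0\le s\le1$ we have
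\begin{gather}
\label{emb} \|x\|_{z'}\le m^{(z'_1-z_1)_+}k^{(z'_2-z_2)_+}\|x\|_z,\\
\label{holder} \|x\|_{(1-s)z+sz'}\le\|x\|_z^{1-s}\|x\|_{z'}^s.
\end{gather}
To get these, apply the comparison of $l_p$-norms, respectively H\"older's inequality, first in $i$ and then in $j$. We also put
$$
\kappa=\max\{n,1\}^{-1/2}\,m^{1/q}k^{1/\sigma}.
$$

For integers $1\le r\le m$ and $1\le l\le k$, let $V_{r,l}$ be the set of matrices $(u_iv_j)$, where $u\in\{0,\pm1\}^m$ has exactly $r$ nonzero coordinates and $v\in\{0,\pm1\}^k$ has exactly $l$. Then
\begin{align}
\label{block_norm} \|x\|_z=r^{z_1}l^{z_2},\quad x\in V_{r,l}.
\end{align}

Apart from the constant, the next lemma is due to Vasil'eva \cite{vas_besov, vas_mix2}; its prototype is due to Gluskin \cite{gluskin_cube}. We prove it directly. The device of pairing a random vector with a projection onto $L^\perp$ also appears in the work of Malykhin and Ryutin \cite[proof of Theorem 2]{mal_rjut}.

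\begin{Lem}
\label{block} $d_n(V_{r,l},\,l^{m,k}_{q,\sigma})\ge\frac14\min\bigl\{r^{1/q}l^{1/\sigma},\ \kappa\,(rl)^{1/2}\bigr\}$.
\end{Lem}
\begin{proof}
Let $\dim L\le n$, let $\Pi$ be the orthogonal projection onto $L$, and let $d=\max_{x\in V_{r,l}}\dist(x,L)$. Put $\xi=(u_iv_j)$, where $u$ and $v$ as above are chosen independently and uniformly. By sign symmetry, $\E\xi_{i,j}\xi_{i',j'}=0$ for $(i,j)\ne(i',j')$. Also $\E\xi_{i,j}^2=\frac{rl}{mk}$. Hence
$$
\E\|\Pi\xi\|_h^2=\frac{rl}{mk}\operatorname{tr}\Pi\le\frac{nrl}{mk}\le\frac{rl}2,\qquad \E\|\Pi\xi\|_h\le\Bigl(\frac{nrl}{mk}\Bigr)^{1/2}.
$$
The vector $\xi-\Pi\xi$ is orthogonal to $L$. Therefore, by \eqref{emb} and \eqref{block_norm},
\begin{align*}
rl-\|\Pi\xi\|_h^2&=\langle\xi,\,\xi-\Pi\xi\rangle\le d\,\|\xi-\Pi\xi\|_{a^*}\\
&\le d\,\bigl(r^{1-1/q}l^{1-1/\sigma}+m^{1/2-1/q}k^{1/2-1/\sigma}\|\Pi\xi\|_h\bigr).
\end{align*}
Taking expectations and dividing by $rl$, we get $\frac12\le d\,\bigl(r^{-1/q}l^{-1/\sigma}+\kappa^{-1}(rl)^{-1/2}\bigr)$, and the lemma follows.
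\end{proof}

The logarithms of the block sizes range over the rectangle
$$
T=[0,\,\log m]\times[0,\,\log k].
$$

\begin{Cor}
\label{cor} Let $c>0$, and suppose that some $t\in T$ satisfies
\begin{align}
\label{system} \log\nu_\alpha+s\log\kappa+\langle w(s)-z^\alpha,\,t\rangle\ge\log c,\quad s=0,\,1,
\end{align}
for all $\alpha\in A$. Then $d_n(M,\,l^{m,k}_{q,\sigma})\ge c/8$.
\end{Cor}
\begin{proof}
Put $r=\lfloor e^{t_1}\rfloor$, $l=\lfloor e^{t_2}\rfloor$ and $\rho=\inf_\alpha\nu_\alpha e^{-\langle z^\alpha,t\rangle}$. By \eqref{block_norm}, $\rho V_{r,l}\subset M$. Since $r\ge e^{t_1}/2$, $l\ge e^{t_2}/2$ and $w_1(s)+w_2(s)\le1$, Lemma \ref{block} gives
$$
d_n(M,\,l^{m,k}_{q,\sigma})\ge\frac\rho4\min_{s=0,1}\kappa^sr^{w_1(s)}l^{w_2(s)}\ge\frac\rho8\min_{s=0,1}\kappa^se^{\langle w(s),t\rangle}.
$$
By \eqref{system}, the right-hand side is at least $c/8$.
\end{proof}

\begin{Lem}
\label{phi_lem} For every $z\in[0,1]^2$,
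$$
\Phi[z]=\min_{0\le s\le1}F_z(s),\quad\text{where}\quad F_z(s)=\kappa^s\,m^{(w_1(s)-z_1)_+}\,k^{(w_2(s)-z_2)_+}.
$$
\end{Lem}
\begin{proof}
Let $z=(1/p,\,1/\theta)$ and $F=F_z$, so that $F(0)=m^{(1/q-1/p)_+}k^{(1/\sigma-1/\theta)_+}$. If $n=0$, then $\kappa\ge1$, $F$ is nondecreasing, and $F(0)=\Phi[z]$.

Let $n\ge1$. Put $s_1=0$ in cases 1, 2 of the definition of $\Phi$, and $s_1=\omega_{p,q}$ in the other cases. Put $s_2=0$ in cases 1, 3, and $s_2=\omega_{\theta,\sigma}$ in the other cases. Then
$$
F(s)=F(0)\,\kappa^s\,m^{(1/2-1/q)(s-s_1)_+}\,k^{(1/2-1/\sigma)(s-s_2)_+},\quad 0\le s\le1.
$$
Thus $\log F$ is piecewise affine, with breaks only at $s_1$ and $s_2$. To the right of both points its slope is $\frac12\log\frac{mk}n>0$. Hence $\min F=\min\{F(0),F(s_1),F(s_2)\}$. For $s_1\le s_2$ this equals
$$
F(0)\min\bigl\{1,\ \kappa^{s_1},\ m^{-(1/2-1/q)s_1}(n^{-1/2}m^{1/2}k^{1/\sigma})^{s_2}\bigr\}.
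$$
This is $\Phi(p,\theta)$ in case 1 (where $s_1=s_2=0$), case 2 (where $s_1=0$), case 4 (where $(1/2-1/q)s_1=1/p-1/q$) and case 6 (where $s_1=s_2=1$). Cases 3 and 5 follow from cases 2 and 4 by interchanging $(m,p,q)$ and $(k,\theta,\sigma)$.
\end{proof}

The upper estimate follows from Theorem \ref{kg} by standard duality and interpolation. Inequality \eqref{holder} is applied to the intersection as in \cite{galeev, vas_mix_sev}.

\begin{proof}[\bf Proof of the upper estimate in Theorem \ref{main}]
Let $Q=\max\{q,\sigma\}$. By \eqref{emb}, $\|x\|_a\le m^{1/q-1/Q}k^{1/\sigma-1/Q}\|x\|_{l_Q^{mk}}$. So Theorem \ref{kg} with $N=mk$ gives a constant $C=C(q,\sigma)\ge1$ and a subspace $L$ with $\dim L\le n$ such that
$$
\dist(y,L)\le C\kappa\|y\|_h\quad\text{for all }y\in\R^{mk}.
$$
For $n=0$ this holds with $L=\{0\}$, because $\kappa\ge1$ and $\|y\|_a\le\|y\|_h$.

Let $x\in M$. By duality, there is $y\perp L$ with $\|y\|_{a^*}\le1$ and $\dist(x,L)=\langle x,y\rangle$. Then $\|y\|_h^2=\langle y,y\rangle\le\dist(y,L)\le C\kappa\|y\|_h$, so $\|y\|_h\le C\kappa$. Since $w(s)^*=(1-s)a^*+sh$, inequality \eqref{holder} yields $\|y\|_{w(s)^*}\le C\kappa^s$. Consequently, for all $s\in[0,1]$ and $\lambda\in\Lambda$,
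$$
\dist(x,L)\le C\kappa^s\|x\|_{w(s)}\stackrel{\eqref{emb}}{\le}CF_{z(\lambda)}(s)\,\|x\|_{z(\lambda)}\stackrel{\eqref{holder}}{\le}CF_{z(\lambda)}(s)\,\nu^\lambda.
$$
Minimizing over $s$ by Lemma \ref{phi_lem}, and then taking the infimum over $\lambda$, we get $\dist(x,L)\le C\Psi$.
\end{proof}

\section{Proof of the lower estimate: finite families}

Let $A$ be finite, so that $K=\Lambda\times[0,1]$ is a polytope. For $(\lambda,s)\in K$ and $t\in T$ put
$$
f(\lambda,s;\,t)=\sum_{\alpha}\lambda_\alpha\log\nu_\alpha+s\log\kappa+\langle w(s)-z(\lambda),\,t\rangle.
$$
This function is affine in the pair $(\lambda,s)$ and affine in $t$. Its maximum over $t\in T$ is the continuous convex function
\begin{align}
\label{h_def}
\begin{split}
H(\lambda,s)={}&\sum_{\alpha}\lambda_\alpha\log\nu_\alpha+s\log\kappa\\
&+\bigl(w_1(s)-z_1(\lambda)\bigr)_+\log m+\bigl(w_2(s)-z_2(\lambda)\bigr)_+\log k.
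\end{split}
\end{align}
In other words, $H(\lambda,s)=\log\bigl(\nu^\lambda F_{z(\lambda)}(s)\bigr)$.

The next lemma is proved by the usual count of active constraints at a basic solution of a linear program.

\begin{Lem}
\label{extr} The minimum of $H$ on $K$ is attained at a point $(\lambda,s)$ with $\lambda\in{\cal N}_0\cup\dots\cup{\cal N}_7$.
\end{Lem}
\begin{proof}
The minimum points form a nonempty compact convex set. Let $(\lambda,s)$ be an extreme point of this set, and put
$$
S=\supp\lambda,\qquad I=\{i\in\{1,2\}:\ z_i(\lambda)=w_i(s)\}.
$$
Let $D$ be the linear space of pairs $(\mu,\tau)\in\R^A\times\R$ such that $\supp\mu\subset S$ and $\sum\mu_\alpha=0$, with the additional condition $\tau=0$ if $s\in\{0,1\}$. We claim that the linear map
$$
U:D\to\R^I,\qquad U(\mu,\tau)=\Bigl(\tau(h_i-a_i)-\sum_\alpha\mu_\alpha z_i^\alpha\Bigr)_{i\in I},
$$
is injective.

Indeed, let $(\mu,\tau)\ne0$ belong to its kernel. For all small $|\varepsilon|$, the point $(\lambda+\varepsilon\mu,\,s+\varepsilon\tau)$ lies in $K$. Along this segment, $w_i-z_i$ remains zero for $i\in I$ and keeps its sign for $i\notin I$. By \eqref{h_def}, $H$ is affine on the segment. It has a minimum at $\varepsilon=0$, so it is constant there. This contradicts the extremality of $(\lambda,s)$.

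Thus $\dim D\le\#I\le2$. Here $\dim D=\#S-1$ if $s\in\{0,1\}$, and $\dim D=\#S$ otherwise. This leaves four possibilities.
\begin{enumerate}
\item $\#S=1$. Then $\lambda\in{\cal N}_0$.

\item $S=\{\alpha,\beta\}$ and $s\in\{0,1\}$. By injectivity, $z_i^\alpha\ne z_i^\beta$ for some $i\in I$. So the line $z_i=w_i(s)$ contains $z(\lambda)$, but neither $z^\alpha$ nor $z^\beta$. Hence $\lambda\in{\cal N}_{i+2s}$.

\item $S=\{\alpha,\beta\}$ and $0<s<1$. Then $I=\{1,2\}$, that is, $z(\lambda)=w(s)$. By injectivity, $h-a$ and $z^\beta-z^\alpha$ are linearly independent. So the line through $a$ and $h$ contains $z(\lambda)$, but neither $z^\alpha$ nor $z^\beta$. If $q,\,\sigma>2$, then $\lambda\in{\cal N}_5$. If $q=2$ or $\sigma=2$, this line is $z_1=1/q$ or $z_2=1/\sigma$, and $\lambda\in{\cal N}_1\cup{\cal N}_2$.

\item $S=\{\alpha,\beta,\gamma\}$ and $s\in\{0,1\}$. Again $I=\{1,2\}$ and $z(\lambda)=w(s)$. By injectivity, $z^\alpha$, $z^\beta$, $z^\gamma$ are not collinear. Hence $\lambda\in{\cal N}_{6+s}$. \qedhere
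\end{enumerate}
\end{proof}

By Lemma \ref{phi_lem}, $\min_sH(\lambda,s)=\log\bigl(\nu^\lambda\Phi[z(\lambda)]\bigr)$. Together with Lemma \ref{extr} and \eqref{psi_def}, this gives $\min_KH=\log\Psi$. Now Theorem \ref{minimax} yields
$$
\max_{t\in T}\ \min_{(\lambda,s)\in K}f(\lambda,s;\,t)=\min_KH=\log\Psi.
$$
Take a point $t$ at which the maximum is attained. At the vertices of $K$, the inequality $f(\lambda,s;\,t)\ge\log\Psi$ is precisely \eqref{system} with $c=\Psi$. By Corollary \ref{cor}, $d_n(M,\,l^{m,k}_{q,\sigma})\ge\Psi/8$.

\section{Proof of the lower estimate: arbitrary families}

We may assume that $\Psi>0$. For $\alpha\in A$, let $T_\alpha$ be the closed set of all $t\in T$ that satisfy \eqref{system} for this $\alpha$ with $c=\Psi$.

If $A$ is replaced by a finite nonempty subset $A'$, the sets ${\cal N}_j$ can only shrink, so $\Psi$ can only grow. Therefore the point $t$ found in \S 3 for $A'$ lies in $\bigcap_{\alpha\in A'}T_\alpha$. Since $T$ is compact, all the sets $T_\alpha$, $\alpha\in A$, have a common point. Corollary \ref{cor} now gives $d_n(M,\,l^{m,k}_{q,\sigma})\ge\Psi/8$, and Theorem \ref{main} is proved. \qed

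\renewcommand{\refname}{\footnotesize REFERENCES}
\end{document}
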